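\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\SPCS}{\textsf{SPCS}}
\newcommand{\Build}{\textsc{Build}}

\title{A Short Proof of the Sparse Cover Theorem for Minor Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong $(\beta,s,\Delta)$-sparse partition cover of a weighted graph consists of $s$ partitions into clusters of strong diameter at most $\Delta$, such that each ball of radius $\frac\Delta\beta$ lies inside some cluster.
Filtser proved that $K_r$-minor free graphs have such covers at every scale, both with $(\beta,s)=(O(r),O(r^2))$ and with $(\beta,s)=(4+\eps,O(\frac1\eps)^r)$.
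His proof takes the buffered cop decomposition of Chang et al.\ as a black box, and analyzes a digraph derived from it.
We give a short proof that relies on no earlier result.
We isolate one metric property of an ordered partition, obtain it from a two-rule procedure, and extend it to all radii by showing that a vector of counters increases lexicographically.
The construction is deterministic, and the second sparsity bound improves slightly, to $O(\frac1\eps)^{r-1}$.
\end{abstract}

\section{Introduction}

A sparse cover is a family of low diameter clusters that overlap little, and yet contain every small ball.
Awerbuch and Peleg \cite{AP90} introduced the notion, and it is now a standard tool in routing, network design and metric embeddings.
The diameter of a cluster $C$ in a weighted graph $G$ can be measured in $G$ (\emph{weak} diameter) or in the induced subgraph $G[C]$ (\emph{strong} diameter).
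We consider the most demanding version, in which the diameter is strong and the clusters are arranged in partitions.

\begin{definition}[Sparse partition cover]
A \emph{strong $(\beta,s,\Delta)$-sparse partition cover} of $G=(V,E,w)$ is a family of at most $s$ partitions of $V$, whose parts are called clusters, such that:
\begin{enumerate}
\item Diameter: $G[C]$ has diameter at most $\Delta$ for each cluster $C$.
\item Padding: each ball $B_G(v,\frac\Delta\beta)$ is a subset of some cluster.
\end{enumerate}
We call $\beta$ the padding and $s$ the sparsity.
If such a cover can be found in polynomial time for every $\Delta>0$, then $G$ has a \emph{strong $(\beta,s)$-sparse partition cover scheme}, or strong $(\beta,s)$-\SPCS.
\end{definition}

For $K_r$-minor free graphs, the first covers with parameters depending only on $r$ were derived by Krauthgamer et al.\ \cite{KLMN04} from the decompositions of \cite{KPR93,FT03}.
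They have weak diameter.
Abraham et al.\ \cite{AGMW10} obtained strong diameter, without the partition structure.
Filtser \cite[Theorem~1]{Fil25} improved on both by constructing a strong $(O(r),O(r^2))$-\SPCS\ and a strong $(4+\eps,O(\frac1\eps)^r)$-\SPCS\ (see Table~\ref{tab:covers}).
The purpose of this paper is to give a simpler proof of his theorem, in the following slightly sharper form.

\begin{theorem}[Covers of minor free graphs]\label{thm:main}
Let $r\ge3$, and let $G$ be a weighted $K_r$-minor free graph. Then $G$ has:
\begin{itemize}
\item a strong $\big(8(r-1),\,2(r-1)(r-2)\big)$-\SPCS;
\item a strong $\big(4+\eps,\,O(\frac1\eps)^{r-1}\big)$-\SPCS, for every $\eps\in(0,\frac12)$.
\end{itemize}
\end{theorem}

The whole proof is in Section~\ref{sec:proof}.
It starts from the definition of a minor, and includes the decomposition step that earlier proofs quote.

\begin{table}[ht]
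\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Padding} & \textbf{Sparsity} & \textbf{Partitions?} & \textbf{Diameter} & \textbf{Ref}\\ \hline
$O(r^2)$ & $2^r$ & yes & weak & \cite{FT03,KLMN04}\\ \hline
$O(r^2)$ & $2^{O(r)}\cdot r!$ & no & strong & \cite{AGMW10}\\ \hline
$O(r)$ & $O(r^2)$ & yes & strong & \cite{Fil25}\\ \hline
$4+\eps$ & $O(1/\eps)^r$ & yes & strong & \cite{Fil25}\\ \hline
$8+\eps$ & $O(r^4/\eps^2)$ & yes & weak & \cite{CF25}\\ \hline\hline
$8(r-1)$ & $2(r-1)(r-2)$ & yes & strong & Theorem~\ref{thm:main}\\ \hline
$4+\eps$ & $O(1/\eps)^{r-1}$ & yes & strong & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{\small Covers of $K_r$-minor free graphs whose parameters do not depend on the number of vertices. Without partitions, sparsity is the largest number of clusters sharing a vertex.}
\label{tab:covers}
\end{table}

\subsection{Related Work}

Cop decompositions originate with Andreae \cite{And86}, and Abraham et al.\ \cite{AGGNT19} used them to build padded decompositions.
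The buffered variant is due to Chang, Conroy, Le, Milenkovi\'c, Solomon and Than \cite{CCLMST24}.
Their paper and \cite{Fil25} are the closest to ours.

Bourneuf and Pilipczuk \cite{BP24} rederived the cover with padding $4+\eps$, with bounded overlap in place of partitions, from a metric version of weak coloring numbers.
They quote both the decomposition of \cite{CCLMST24} and Lemmas~1 and~2 of \cite{Fil25}.
Conroy and Filtser \cite{CF25} also use \cite{CCLMST24} as a black box, and reach constant padding with polynomial sparsity.
Their clusters have weak diameter, so their result does not imply either item of Theorem~\ref{thm:main}.
For applications of the theorem, see \cite{Fil25} and the recent spanning tree covers of Elkin and Shabat \cite{ES26}.

\section{Preliminaries}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices and nonnegative edge lengths.
We assume that $G$ is connected, as components can be covered separately.
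For a subgraph $F$, we write $d_F$ for its shortest path distance, and $B_F(X,\rho)$ for the set of vertices of $F$ within distance $\rho$ of $X$.
A nonempty set $X\subseteq V$ is \emph{connected} if $G[X]$ is.
Its \emph{boundary} $\partial X$ is the set of vertices outside $X$ with a neighbor in $X$.
Two disjoint sets are \emph{adjacent} if an edge joins them.
The graph is \emph{$K_r$-minor free} if it has no $r$ disjoint, connected, pairwise adjacent sets.

\section{Technical Overview}

As in \cite{Fil25}, we partition the graph into \emph{supernodes}, each of which is close to a few shortest paths.
We then enlarge the supernodes, color them, and cut them into clusters.
We describe below what changes in each step and what is borrowed.

\paragraph*{Cop Sequences.}
The proof in \cite{Fil25} uses the partition tree of the buffered cop decomposition, the adjacencies among its supernodes, and the buffers between non-adjacent ones.
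We replace these by a linear order and one property: every connected set is close to at most $k=r-2$ earlier supernodes.

The mechanism that achieves this belongs to Chang et al.\ \cite{CCLMST24}.
When a supernode is cut off from the unassigned region, other supernodes expand into that region, and each expands at most once for every supernode it was initially attached to.
Our procedure is a reorganization of theirs.
It keeps the supernodes in a list ordered by age, and a supernode expands only when it moves one place forward.
The radius bound then becomes an invariant about positions in the list, and the buffer follows by looking at the first vertex where a path leaves the region.

\paragraph*{Counting Nearby Supernodes.}
Padding $4+\eps$ requires a bound on the number of earlier supernodes within $q$ times the buffer width.
In \cite{Fil25} one shows that the supernodes form a ``transitive DAG'', bounds the size of balls in such a DAG by a nested induction, and relates distances in the DAG to distances in $G$ by another induction.

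Our main new step replaces all three.
We delete the supernodes one at a time, and keep $q$ nested neighborhoods of a given set, recording how many deleted supernodes are close to each.
These counts form a nondecreasing vector with entries in $\{0,\dots,k\}$, which increases lexicographically whenever a nearby supernode is deleted.
There are only $\binom{k+q}{q}$ such vectors.
This is a deterministic relative of the potential argument of \cite{AGGNT19}, which follows a vector of distances through a random process.
The same binomial coefficient bounds weak coloring numbers in unweighted graphs of treewidth $k$ \cite{GKRSS18}; see also \cite{HOQRS17}.

\paragraph*{Sparse Covers.}
Each ball is charged to the first supernode that it meets, as in \cite{Fil25} and, for vertex orders, \cite{GKS17}.
Within an enlarged supernode, \cite{Fil25} uses a net, a packing bound and a second greedy coloring.
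Instead, we cut each shortest path into segments and color them cyclically, in the manner of the shortest path clustering of Busch et al.\ \cite{BLT14}.

\section{Sparse Covers for Minor Free Graphs}\label{sec:proof}

We construct the ordered partition in Section~\ref{sec:seq}, count nearby supernodes in Section~\ref{sec:count}, and build the cover in Section~\ref{sec:cover}.

\subsection{Cop sequences}\label{sec:seq}

Fix $\gamma>0$.
Given an ordered partition $\eta_1,\dots,\eta_m$ of $V$, let $G_i=G[\eta_i\cup\dots\cup\eta_m]$.
Call a path \emph{short} if its length, not counting its last edge, is at most $\gamma$. A one-vertex path is short.
For $X\subseteq V(G_i)$, let $\Gamma_i(X)$ be the set of vertices reached from $X$ by short paths in $G_i$.
We say that $X$ \emph{sees} $\eta_i$ if $X$ is disjoint from $\eta_1\cup\dots\cup\eta_i$ and $\Gamma_i(X)$ meets $\eta_i$.

\begin{definition}[Cop sequence]
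A \emph{$(\gamma,k)$-cop sequence} is a partition of $V$ into connected sets $\eta_1,\dots,\eta_m$, called \emph{supernodes}, with two properties:
\begin{itemize}
\item \textnormal{[Skeleton.]} Each $\eta_i$ contains at most $k$ shortest paths of $G_i$, called its \emph{skeleton}, such that all of $\eta_i$ is within distance $k\gamma$ of the skeleton in $G[\eta_i]$.
\item \textnormal{[Visibility.]} Every connected set sees at most $k$ supernodes.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:seq}
Let $r\ge3$ and $k=r-2$. For every $\gamma>0$, a $K_r$-minor free graph has a $(\gamma,k)$-cop sequence, which can be found in polynomial time.
\end{lemma}

\begin{proof}
The procedure $\Build(H,L)$ receives a connected set $H$ of unassigned vertices and a list $L=(A_1,\dots,A_\ell)$ of existing supernodes, oldest first.
The first call has $H=V$ and an empty list.
Each call applies one of two rules.
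\begin{description}
\item[Create.] Suppose that every $A_p$ is adjacent to $H$.
Pick $x\in H$, and for each $p$ take a shortest path in $G[H]$ from $x$ to a neighbor of $A_p$.
If $L$ is empty, take the one-vertex path $x$.
The union of these paths is a new supernode, and they are its skeleton.
Append it to $L$.
\item[Release.] Otherwise, pick some $A_p$ that is not adjacent to $H$, and let $Y=\partial H\cap(A_{p+1}\cup\dots\cup A_\ell)$.
Take a shortest path forest in $G[H\cup Y]$ whose roots are the vertices of $Y$.
Each vertex of $H$ within distance $\gamma$ of $Y$ in this graph joins the supernode of its root (none does if $Y=\emptyset$).
Delete $A_p$ from $L$.
\end{description}
It then calls $\Build(H',L)$ for each component $H'$ of the unassigned part of $H$, each time with a separate copy of the updated list.

The quantity $2|H|+|L|$ decreases from a call to its children, and sibling calls have disjoint sets.
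So there are at most $2n^2$ calls, and every vertex is eventually assigned.

\medskip\noindent\emph{Invariant.}
The \emph{depth} of an assigned vertex is its distance to the skeleton of its supernode, measured inside that supernode.
Supernodes only grow, so depths never increase.
We claim that at the start of each call:
\begin{quote}
$A_1,\dots,A_\ell$ are connected and pairwise adjacent, their union contains $\partial H$, and the vertices of $A_s\cap\partial H$ have depth at most $(k+1-s)\gamma$ for every $s$.
\end{quote}
This is vacuous for the first call.
For a child call, $\partial H'$ consists of vertices of $\partial H$ and vertices that the parent has just assigned.

Under Create, the sets $A_1,\dots,A_\ell,H$ form a $K_{\ell+1}$ minor, so $\ell\le k$.
The new supernode is connected and adjacent to every $A_s$.
Its position is at most $k+1$, and its vertices have depth $0$.

Under Release, the deleted supernode has no vertex in $\partial H$, and no position increases.
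A vertex that joins $A_s$ does so together with its forest path.
So $A_s$ stays connected, and the vertex has depth at most $(k+1-s)\gamma+\gamma$.
This is the required bound, because $A_s$ moves to position $s-1$.

The invariant follows.
Since positions are at least $1$, we have also shown that every vertex has depth at most $k\gamma$ when it is assigned.

\medskip\noindent\emph{Skeleton.}
Let $\eta_1,\dots,\eta_m$ be the final supernodes in order of creation, and let $\Build(H_i,L_i)$ be the call that created $\eta_i$.
We saw that $|L_i|\le k$, so the skeleton has at most $k$ paths.
Only this call and its descendants assign vertices to $\eta_i$, so $\eta_i\subseteq H_i$.
By the invariant, $\partial H_i$ lies in older supernodes, and thus outside $G_i$.
Therefore
\begin{equation}\label{eq:inside}
\text{every connected subgraph of $G_i$ that meets $\eta_i$ lies inside $H_i$.}
\end{equation}
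In particular the skeleton paths of $\eta_i$, being shortest in $G[H_i]$, are shortest in $G_i$.

\medskip\noindent\emph{Visibility.}
Let $X$ be connected, and let $\eta_j$ be the first supernode that meets it.
By \eqref{eq:inside}, $X\subseteq H_j$.
We show that $X$ sees only members of $L_j$.
Let $i<j$ with $\eta_i\notin L_j$, and let $P$ be a path in $G_i$ from some $v\in X$ to $\eta_i$.
We must show that $P$ is not short.

By \eqref{eq:inside}, $v$ lies in both $H_i$ and $H_j$, so the call that created $\eta_i$ is an ancestor of the call that created $\eta_j$.
As $\eta_i\notin L_j$, some call $\Build(H,L)$ between the two released $\eta_i$.
In that call $v$ belonged to $H$ and was left unassigned.
No vertex of $H$ ever joins $\eta_i$, so $P$ leaves $H$.
Let $u$ be its first vertex outside $H$.

Since $u\in\partial H$, it belongs to a member of $L$.
This member is not $\eta_i$, which is not adjacent to $H$.
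Nor is it older than $\eta_i$, because $P$ lies in $G_i$.
Hence $u\in Y$.
As $v$ was left unassigned, the part of $P$ from $v$ to $u$ has length greater than $\gamma$.
As $u\notin\eta_i$, this part omits the last edge of $P$.
So $P$ is not short.
\end{proof}

\subsection{Counting nearby supernodes}\label{sec:count}

The next lemma uses only the visibility property.

\begin{lemma}\label{lem:count}
Let $\eta_1,\dots,\eta_m$ be a $(\gamma,k)$-cop sequence, let $X\subseteq V(G_j)$ be connected, and let $q\ge1$ be an integer.
Then fewer than $\binom{k+q}{q}$ indices $i<j$ satisfy $d_{G_i}(X,\eta_i)\le q\gamma$.
\end{lemma}

\begin{proof}
For $i\le j$, define nested connected subsets of $G_i$ by $X_{i,0}=X$ and $X_{i,t+1}=\Gamma_i(X_{i,t})$.
Along any path from $X$ in $G_i$, each application of $\Gamma_i$ either reaches the end or advances by more than $\gamma$.
Hence $B_{G_i}(X,q\gamma)\subseteq X_{i,q}$, and it suffices to count the indices $i<j$ for which $X_{i,q}$ meets $\eta_i$.

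Let $c_t(i)$ be the number of supernodes among $\eta_1,\dots,\eta_{i-1}$ that $X_{i,t}$ sees.
By nesting and visibility,
\[
0\le c_0(i)\le c_1(i)\le\dots\le c_{q-1}(i)\le k~,
\]
so the vector $c(i)=(c_0(i),\dots,c_{q-1}(i))$ has at most $\binom{k+q}{q}$ possible values.

Fix $i<j$, and suppose that $X_{i,t}$ misses $\eta_i$.
All the paths that define $X_{i,t}$ lie inside it, so they survive the deletion of $\eta_i$, and $X_{i+1,t}=X_{i,t}$.
This set sees $\eta_i$ exactly when $X_{i,t+1}$ meets $\eta_i$. Thus
\[
c_t(i+1)=
\begin{cases}
c_t(i)+1 & \text{if $X_{i,t+1}$ meets $\eta_i$,}\\
c_t(i) & \text{otherwise.}
\end{cases}
\]
If $X_{i,q}$ misses $\eta_i$, this gives $c(i+1)=c(i)$.
If $X_{i,q}$ meets $\eta_i$, take the largest $t<q$ for which $X_{i,t}$ misses $\eta_i$; it exists because $X$ misses $\eta_i$.
Then coordinate $t$ increases and the coordinates before it are unchanged, so $c(i+1)$ is lexicographically larger than $c(i)$.
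This can happen at most $\binom{k+q}{q}-1$ times.
\end{proof}

\subsection{Constructing the covers}\label{sec:cover}

\begin{theorem}[From cop sequences to covers]\label{thm:cover}
Given a $(\gamma,k)$-cop sequence of $G$ and an integer $q\ge1$, one can find in polynomial time a strong $(\beta,s,\Delta)$-sparse partition cover of $G$ with
\[
\beta=4\Big(1+\frac kq\Big)\Big(1+\frac1q\Big)~,\qquad
s=k(q+1)\binom{k+q}{q}~,\qquad
\Delta=\beta\cdot\frac{q\gamma}{2}~.
\]
\end{theorem}

\begin{proof}
Enlarge each supernode to $\hat\eta_j=B_{G_j}(\eta_j,q\gamma)$, a connected subset of $G_j$.
If $i<j$ and $\hat\eta_i$ meets $\hat\eta_j$, then $d_{G_i}(\hat\eta_j,\eta_i)\le q\gamma$.
By Lemma~\ref{lem:count}, each $j$ has fewer than $\binom{k+q}{q}$ such indices $i$.
So we can greedily choose colors $\chi(1),\dots,\chi(m)$ out of $\binom{k+q}{q}$ colors, such that enlarged supernodes of the same color are disjoint.

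Put $R=(k+q)\gamma$ and $\delta=2R/q$, so that $2R+\delta=\Delta$.
Cut every skeleton path into \emph{segments}: for an integer $t\ge0$, segment $t$ consists of the vertices whose distance along the path from its first vertex is in $[t\delta,(t+1)\delta)$.
If $S\neq\emptyset$ is segment $t$ of the $a$-th skeleton path of $\eta_i$, create the cluster
\[
B_{G[\hat\eta_i]}(S,R)\qquad\text{with the label}\qquad\big(\chi(i),\ a,\ t\bmod(q+1)\big)~.
\]
There are at most $kn$ clusters and at most $s$ labels.

\medskip\noindent\emph{Partitions.}
Consider two clusters with the same label.
If they come from different supernodes, they are disjoint by the choice of $\chi$.
Otherwise their segments lie on the same shortest path of $G_i$, more than $q\delta=2R$ apart, and again the clusters are disjoint.
So each label in use gives a partition of $V$, once the remaining vertices are added as singletons.

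\medskip\noindent\emph{Diameter.}
Inside its cluster, every vertex has a path of length at most $R$ to $S$, and $S$ is a path of length less than $\delta$.
The strong diameter is therefore at most $2R+\delta=\Delta$.

\medskip\noindent\emph{Padding.}
Let $B=B_G(v,\frac{q\gamma}2)$, let $\eta_i$ be the first supernode that meets $B$, and pick $z\in B\cap\eta_i$.
Then $G[B]$ is a subgraph of $G_i$ in which every vertex is within distance $q\gamma$ of $z$, by way of $v$.
Hence $B\subseteq\hat\eta_i$.
Also, $z$ is within distance $k\gamma$ of some segment $S$ in $G[\eta_i]$.
Hence $B\subseteq B_{G[\hat\eta_i]}(S,R)$.
\end{proof}

It remains to choose $q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=r-2$.
Given $\Delta>0$ and $q\ge1$, take $\beta$ and $s$ as in Theorem~\ref{thm:cover}, and put $\gamma=\frac{2\Delta}{q\beta}$.
Lemma~\ref{lem:seq} and Theorem~\ref{thm:cover} give a strong $(\beta,s,\Delta)$-sparse partition cover in polynomial time.

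For the first item take $q=1$. Then $\beta=8(r-1)$ and $s=2(r-1)(r-2)$.

For the second item take $q=\lceil 12k/\eps\rceil$.
Then $\beta=4+\frac4q\big(k+1+\frac kq\big)\le4+\frac{12k}q\le4+\eps$.
Since $q+1\le k+q\le14k/\eps$ and $\binom{k+q}{q}=\binom{k+q}{k}\le\big(\frac{e(k+q)}k\big)^k$, we get
\[
s\le\frac{14k^2}{\eps}\Big(\frac{14e}{\eps}\Big)^k\le\Big(\frac{56e}{\eps}\Big)^{r-1}~,
\]
where the last step uses $k^2\le4^k$.
\end{proof}

\section{Conclusion and Open Problems}

The excluded minor enters the proof once, to bound the length of the list in Lemma~\ref{lem:seq}.
The rest depends only on the two properties of a cop sequence.
This suggests two questions.
\begin{enumerate}
\item Can the radius $k\gamma$ in the skeleton property be lowered to $O(\gamma)$, with $k$ still polynomial in $r$?
The proof of Theorem~\ref{thm:cover} with $q=1$ would then give strong covers with constant padding and polynomial sparsity, as \cite{CF25} achieve for weak diameter.
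\item Must the sparsity be exponential in $r$ when the padding is close to $4$?
\end{enumerate}

\end{document}
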